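# Multi-User Beamforming with Per-Antenna Constant-Envelope Constraints: Two Antennas per User Suffice

Claude

*Autonomous unpublished manuscript*

**Abstract**—Mohammed and Larsson showed that the noise-free signals which $N$ constant-envelope (CE) antennas can deliver to one user form a doughnut-shaped region. We extend this result to $K$ users, with $K$ as large as $N/2$. For i.i.d. Rayleigh fading and large $N$ we prove that, with high probability, i) if $N\ge(2+\epsilon)K$, the deliverable vectors fill a ball of radius $c\sqrt N$ with $c$ absolute, so that all interference can be removed with a bounded power gap at every SNR, ii) any prescribed vector in such a ball can be delivered as soon as $N\ge 2K+1$, and iii) at $N=2K$ the same holds outside a hole of radius $(e/2\pi)^{K+o(K)}$. For $N<2K$ a prescribed vector is almost surely not deliverable, so the threshold is exact.

**Index Terms**—Beamforming, constant envelope, multi-user MIMO, second moment method.

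## I. Introduction

Power amplifiers are most efficient when their input has constant envelope (CE). A large transmit array would therefore like to fix the amplitude at each antenna and carry all information in the phases. The basic question is which noise-free signals it can then produce at the receivers.

For one receiver with channel vector $h$, Mohammed and Larsson [1, Theorem 1] proved that these signals form an annulus, the "doughnut". Its outer radius is $\|h\|_1/\sqrt N$ and its inner radius is at most $\|h\|_\infty/\sqrt N$. From this they deduced an array gain of order $N$ and a bounded power gap to the average-power-constrained channel. Pan and Ma [2] later found the exact inner radius and a linear-time precoder.

The proof in [1] rests on circular symmetry and the intermediate value theorem, and it does not extend to $K>1$ receivers. There, $N$ real phases must satisfy $2K$ nonlinear real equations. Counting dimensions shows that $N\ge2K$ is necessary, but does not produce a solution.

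Several works address this problem. In [3], the interference is shown to become arbitrarily small when $K$ and a finite alphabet are fixed and $N\to\infty$. In [4], the doughnut is applied to multi-antenna receivers through receive beamforming. In [5], the distortion for $K$ proportional to $N$ is predicted by the non-rigorous replica method. In [6], the pre-log with cooperating receivers is shown to be $\min(N/2,K)$.

The same equations describe interference nulling by a reflecting surface. In [7], Jiang and Yu observe numerically that slightly more than two phases per complex equation suffice. Their proved sufficient condition, for line-of-sight channels, is exponential in the number of equations. For Gaussian coefficients, [8] gives necessary conditions and an approximate sufficient condition, obtained by replacing the torus with a sphere. In [9], a sufficient condition is stated in terms of the distance from the origin to the affine solution space. That distance alone cannot decide solvability, since it vanishes for the target $0$, which is missed whenever the doughnut has a hole. We know of no earlier proof that the dimension count is attained.

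For i.i.d. Rayleigh fading, the contributions of this paper are: i) a $K$-user doughnut theorem for all $N\ge(2+\epsilon)K$, with the optimal radius when $K=o(N)$ (Theorem 1), ii) the exact antenna threshold for a prescribed symbol vector, together with the size of the hole at $N=2K$ (Theorem 2), and iii) a power gap that is bounded uniformly in $K$ and in the SNR (Section IV).

We use the second moment method, which was applied to other random systems of equations in [10]. Centering at a barycenter is in the spirit of [11]. The cycle expansion follows [12], [13], and boosting a second moment bound by concentration follows [14]. Two further devices are needed here. A *signed* measure lets us center the problem at points outside the polydisc. An argument with many replicas gives well-conditioned solutions for all targets at once.

**Notation:** $\mathbb T$ and $\mathbb D$ are the unit circle and the closed unit disc, and $j=\sqrt{-1}$. $\mathcal B(r)$ is the closed ball of radius $r$ in $\mathbb C^K$. We write $\langle a,b\rangle=a^\dagger b$. $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. $C$ and $c$ denote positive constants. Limits are taken as $N\to\infty$, with $K$ allowed to depend on $N$, and "w.h.p." means with probability tending to one. Finally, $\gamma\triangleq\sqrt{e/(2\pi)}\approx0.658$.

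## II. System Model

The channel $H\in\mathbb C^{K\times N}$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is known at the transmitter. With total transmit power $P_T$, the users receive
$$y=\sqrt{P_T/N}\,Hx+w,\qquad x\in\mathbb T^N,\quad w\sim\mathcal{CN}(0,\sigma^2I).$$
Define
$$\mathcal M(H)\triangleq\{Hx/\sqrt N:x\in\mathbb T^N\},\qquad \mathcal P(H)\triangleq\{Hx/\sqrt N:x\in\mathbb D^N\}.$$
If $u\in\mathcal M(H)$, the phases can be chosen so that user $k$ receives $\sqrt{P_T}\,u_k+w_k$, free of interference. For $K=1$, $\mathcal M(H)$ is the doughnut of [1]. The set $\mathcal P(H)$ is the convex hull of $\mathcal M(H)$, and is what a peak-only constraint would allow. Its support function is $v\mapsto\|H^\dagger v\|_1/\sqrt N$.

## III. Characterization of $\mathcal M(H)$

We begin with the obstructions.

**Lemma 1.** *Fix $u\in\mathbb C^K$. If $N<2K$, or if $N=2K$ and $u=0$, then $\mathrm{Prob}(u\in\mathcal M(H))=0$. If $N=2K$, this probability is at most $C\|u\|\gamma^{-N}$.*

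*Proof* – The pairs $(x,H)$ with $Hx=\sqrt Nu$ form a manifold of real dimension $N+2KN-2K$. If $u=0$ we may impose $x_1=1$, which lowers the dimension by one. In the stated cases the dimension is below $2KN$, so the projection to $H$ is a null set.

Now let $N=2K$ and $u\ne0$. We count solutions by the Kac–Rice formula [15, Ch. 6]. The density of $Hx$ is at most $(\pi N)^{-K}$. Given $Hx=\sqrt Nu$, the derivative with respect to the phases maps the normalized all-ones vector to $ju$. On the orthogonal complement it has i.i.d. real $\mathcal N(0,\frac12)$ entries. Hence the mean number of solutions is at most
$$(2\pi)^N(\pi N)^{-K}\,\|u\|\,2^{-(N-1)/2}\sqrt{(N-1)!}\le C\|u\|\gamma^{-N}.\qquad\blacksquare$$

Let $c_0=1/300$. Let $\mathcal E$ be the event that $\|H\|\le2\sqrt N$ and $\|H^\dagger v\|_1\ge c_0N$ for all unit vectors $v$. The next lemma is standard and goes back to Kashin [16].

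**Lemma 2.** *If $K\le N/2$ and $N$ is large, then $\mathrm{Prob}(\mathcal E)\ge1-e^{-cN}$. If $K=o(N)$, then w.h.p. $\|H\|=(1+o(1))\sqrt N$ and $\|H^\dagger v\|_1=(\sqrt\pi/2+o(1))N$ uniformly over unit $v$.*

*Proof* – The norm statements follow from the usual bound $\|H\|\le\sqrt N+\sqrt K+t$, which fails with probability at most $Ce^{-ct^2}$. When $\|H\|\le2\sqrt N$, the map $v\mapsto\|H^\dagger v\|_1$ is $2N$-Lipschitz.

For fixed $v$, a volume estimate gives $\mathrm{Prob}(\|H^\dagger v\|_1\le3c_0N)\le(6c_0)^{2N}$. A $c_0$-net of the sphere has at most $(3/c_0)^N$ points, and $108c_0<1$. This proves the first claim.

For the second, $\|H^\dagger v\|_1$ deviates from its mean $N\sqrt\pi/2$ by $\delta N$ with probability at most $2e^{-\delta^2N}$, while a $\delta$-net has $e^{o(N)}$ points. $\blacksquare$

The next two lemmas hold for every matrix $H$.

**Lemma 3.** *If $u\notin\mathcal M(H)$, there is a unit vector $v$ with*
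$$\sqrt N\,\mathrm{Re}\langle v,u\rangle>\|H^\dagger v\|_1-2\sqrt{2K}\,\|H\|.$$

*Proof* – Let $x\in\mathbb T^N$ minimize $\|r\|$, where $r=\sqrt Nu-Hx\neq0$. Put $t_i=\overline{(H^\dagger r)_i}\,x_i$. Stationarity makes every $t_i$ real. The second-order condition is
$$\sum_it_i\theta_i^2+\|H(jx_i\theta_i)_i\|^2\ge0\qquad\text{for all }\theta\in\mathbb R^N.$$
The last term has rank at most $2K$, so at most $2K$ of the $t_i$ are negative. Therefore
$$\sqrt N\,\mathrm{Re}\langle r,u\rangle=\|r\|^2+\sum_it_i>\|H^\dagger r\|_1-2\sqrt{2K}\,\|H^\dagger r\|.$$
Take $v=r/\|r\|$. $\blacksquare$

For $x\in\mathbb T^N$ put $\psi_x(v)\triangleq\sum_i|\mathrm{Im}(\bar x_i(H^\dagger v)_i)|$. We call $x$ *$\kappa$-regular* if $\psi_x(v)\ge\kappa N$ for all unit $v$.

**Lemma 4.** *If $\|H\|\le2\sqrt N$, $x$ is $\kappa$-regular and $\|Hx-b\|\le\kappa^2N/16$, then $b\in H\mathbb T^N$.*

*Proof* – Write $\tilde x_i=x_ie^{j\theta_i}$, and minimize $\|H\tilde x-b\|+\frac{\kappa N}2\|\theta\|_\infty$ over $\theta\in\mathbb R^N$. Comparison with $\theta=0$ gives $\|\theta\|_\infty\le\kappa/8$. Since $\|H^\dagger v\|_1\le2N$, the point $\tilde x$ is $(3\kappa/4)$-regular.

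Suppose the residual is nonzero, with direction $v$. Moving each $\theta_i$ at unit speed with the appropriate sign lowers the first term at rate $\psi_{\tilde x}(v)\ge3\kappa N/4$. It raises the second at rate at most $\kappa N/2$. This contradicts minimality. $\blacksquare$

The main work lies in the next two lemmas, which are proved in the appendices. In both, $s_0>0$ is a small absolute constant and the point $m$ is deterministic. We call $g\in\mathbb C^N$ *admissible* if $\sum_ie^{|g_i|^2/2}\le3N$.

**Lemma 5.** *For each $\epsilon\in(0,1)$ there is $\kappa>0$ with the following property. For all $\Lambda,\delta>0$, all sufficiently large $N$, all $K\le(1-\epsilon)N/2$ and all $m\in s_0\mathbb D^N$,*
$$\mathrm{Prob}\big(\mathcal E\text{ holds, and no }\kappa\text{-regular }x\text{ has }\|H(x-m)\|\le\delta N\big)\le e^{-\Lambda N}.$$

**Lemma 6.** *Let $N\in\{2K,2K+1\}$ and $m=sg$ with $0\le s\le s_0$. Suppose $g$ is admissible and has at least five entries with modulus in $[1,2]$. If $N=2K$, suppose also that $s\ge(\gamma+\epsilon)^N$ for a fixed $\epsilon>0$. Then w.h.p. some $x\in\mathbb T^N$ satisfies $H(x-m)=0$.*

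We can now describe $\mathcal M(H)$.

**Theorem 1.** *Let $\epsilon>0$, $N\ge(2+\epsilon)K$ and $N\ge N_0(\epsilon)$. With probability at least $1-e^{-cN}$,*
$$\mathcal M(H)\supseteq s_0\,\mathcal P(H)\supseteq\mathcal B(c_0s_0\sqrt N).$$
*The constants $c,c_0,s_0$ do not depend on $\epsilon$. If $K=o(N)$, then w.h.p.*
$$\mathcal B\big((\tfrac{\sqrt\pi}2-o(1))\sqrt N\big)\subseteq\mathcal M(H)\subseteq\mathcal B\big((\tfrac{\sqrt\pi}2+o(1))\sqrt N\big).$$

*Proof* – Take $\kappa$ from Lemma 5, applied with $\epsilon/(2+\epsilon)$. Choose a net of $s_0\mathbb D^N$ with mesh $\kappa^2/64$ in the sup norm. It has at most $e^{(\Lambda-1)N}$ points for some $\Lambda=\Lambda(\kappa)$.

Apply Lemma 5 with $\delta=\kappa^2/32$ at every net point. Outside an event of probability $e^{-cN}$, the event $\mathcal E$ holds and each $m\in s_0\mathbb D^N$ has a $\kappa$-regular $x$ with $\|Hx-Hm\|\le\kappa^2N/16$. Lemma 4 gives the first inclusion. The second follows by comparing support functions on $\mathcal E$.

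When $K=o(N)$, the inner bound follows from Lemmas 2 and 3. The outer bound follows from Lemma 2 and $\mathcal M(H)\subseteq\mathcal P(H)$. $\blacksquare$

For a prescribed symbol vector, the factor $2+\epsilon$ can be replaced by the exact dimension count.

**Theorem 2.** *There is an absolute $c_*>0$ such that the following holds for every deterministic $u=u(N)\in\mathbb C^K$ with $\|u\|\le c_*\sqrt N$ and every fixed $\epsilon\in(0,\gamma)$.*

*i) If $N\ge2K+1$, then $u\in\mathcal M(H)$ w.h.p.*

*ii) If $N=2K$, then $u\in\mathcal M(H)$ w.h.p. when $\|u\|\ge(\gamma+\epsilon)^N$, and $u\notin\mathcal M(H)$ w.h.p. when $\|u\|\le(\gamma-\epsilon)^N$.*

*iii) If $N<2K$, then $u\notin\mathcal M(H)$ almost surely.*

*Proof* – Lemma 1 gives the negative statements. For the positive ones, add fictitious users until $K=\lfloor N/2\rfloor$. If any are added, give one of them the symbol $1$ and the others $0$. It thus suffices to treat $N\in\{2K,2K+1\}$ and $\|u\|\le2c_*\sqrt N$, with $\|u\|\ge(\gamma+\epsilon)^N$ for some small $\epsilon$ when $N=2K$.

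Put $b=\sqrt Nu$ and $V=(HH^\dagger)^{-1/2}H$. The matrix $V$ is independent of $HH^\dagger$, and its law is invariant under left multiplication by unitary matrices. Hence $\mathrm{Prob}(v\in V\mathbb T^N)$ is a function $f(\|v\|^2)$ of the norm of $v$ alone.

Let $T_n$ denote a Gamma variable with shape $n$ and scale $1$, and set $n=N-K+1$. Since $b^\dagger(HH^\dagger)^{-1}b$ has the law of $\|b\|^2/T_n$,
$$\mathrm{Prob}(u\in\mathcal M(H))=\mathbb E f(\|b\|^2/T_n).$$
Now let $g\sim\mathcal{CN}(0,I_N)$ be independent of $H$. Then $Vg\sim\mathcal{CN}(0,I_K)$ is independent of $V$, so
$$\mathrm{Prob}(sHg\in H\mathbb T^N)=\mathbb Ef(s^2T_K).$$

Choose $s=\|b\|/\sqrt{Kn}$. The densities of $\sqrt K(n/T_n-1)$ and $\sqrt K(T_K/K-1)$ both converge to the standard normal density. By Scheffé's lemma, the two probabilities above differ by $o(1)$.

Finally, $\|u\|/\sqrt N\le s\le3\|u\|/\sqrt N$, and w.h.p. $g$ satisfies the hypotheses of Lemma 6. That lemma, with $\epsilon/2$ in place of $\epsilon$ and $c_*=s_0/6$, completes the proof. $\blacksquare$

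## IV. Information Rate Comparison and Array Power Gain

Suppose $\mathcal M(H)\supseteq\mathcal B(R)$. Let the users' symbols be independent and uniform on the disc of radius $R/\sqrt K$. Every symbol vector is then deliverable. The entropy power inequality, used as in [1], gives the sum rate
$$K\log_2\Big(1+\frac{P_TR^2}{eK\sigma^2}\Big).$$
Under an average-only total power constraint, the sum capacity is at most $K\log_2(1+P_T\|H\|^2/(K\sigma^2))$, even if the receivers cooperate. The power gap is therefore at most $e\|H\|^2/R^2$ at every sum rate.

By Theorem 1, for $N\ge(2+\epsilon)K$ the gap is w.h.p. bounded by an absolute constant, and the array gain is of order $N$. For $K=o(N)$ the gap is at most $4e/\pi+o(1)$, or about $5.4$ dB. This is the bound that [1] obtains for a single user. For $N<2K$ no bounded gap is possible, since the CE pre-log is at most $N/2$ [6], which is less than $\min(N,K)$.

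## V. Conclusions and Future Work

Under i.i.d. Rayleigh fading, two CE antennas per user are necessary and sufficient for interference-free transmission with an array gain of order $N$.

Three questions remain open. First, at $N=2K+1$ we prove that each prescribed point of the ball is covered w.h.p., but not that all points are covered simultaneously. Second, $s_0$ and $c_*$ are small and not optimized, and we determine the best radius only for $K=o(N)$. Third, near the threshold our proofs give existence but no efficient precoder.

## Appendix A: The Second Moment

Let $K\le N/2$ and $m=sg$, with $g$ admissible and $0\le s\le s_0$. Then $\|m\|\le2s\sqrt N$ and $\max_i|g_i|^2\le2\log(3N)$.

Let $\lambda$ be the uniform law on $\mathbb T^N$. Let $\mu=\bigotimes_i\mu_i$ be the signed measure with density
$$\prod_i\big(1+2\,\mathrm{Re}(\bar m_ix_i+\bar m_i^2x_i^2)\big)$$
with respect to $\lambda$. It has total mass one. The $i$-th factor is at most $e^{2|m_i|}$ in modulus, so $|\mu|\le e^{4sN}\lambda$.

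Put $\xi=x-m$ and $\hat\xi=\xi/\|\xi\|$. Then
$$\int\xi_i\,d\mu=\int\xi_i^2\,d\mu=0,\qquad\int|\xi_i|^2d\mu=D_i\triangleq1-|m_i|^2.\tag{1}$$
Also $\|\xi\|^2=a-L$, where $a=\sum_iD_i$, $L=2\,\mathrm{Re}\langle m,\xi\rangle$ and $|L|\le6sa$.

For $z\in(0,1)$ and $\beta=z/(1-z)$, define
$$\Phi(x)=(1-z)^{-K}e^{-\beta\|H\hat\xi\|^2},\qquad Z=\int\Phi\,d\mu.$$
If $G$ is the Gram matrix of $\hat\xi^1,\dots,\hat\xi^n$, Gaussian integration gives
$$\mathbb E\prod_{l=1}^n\Phi(x^l)=\det\big(I+z(G-I)\big)^{-K}.\tag{2}$$
Thus $\mathbb EZ=1$. With $q=\langle\hat\xi,\hat\xi'\rangle$,
$$\mathbb EZ^2=\iint(1-z^2|q|^2)^{-K}d\mu\,d\mu=\sum_{p\ge0}B_pz^{2p}J_p,$$
where $B_p=\binom{K+p-1}p$ and $J_p=\iint|q|^{2p}d\mu\,d\mu$.

We use two regimes. In *regime I*, $z$ is fixed. In *regime II*, $z=1-e^{-N^7}$ and the hypotheses of Lemma 6 hold.

**Lemma 7.** *For every $r>0$ there is $s(r)>0$ such that, for $s\le s(r)$ and in either regime,*
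$$\iint_{|q|>r}(1-z^2|q|^2)^{-K}\,d|\mu|\,d|\mu|\to0.$$

*Proof* – At the cost of a factor $e^{8sN}$, we let $x,x'$ be independent and uniform. Put $\tau=\sqrt{1-|q|^2}$ and $\eta=\sqrt{1-z^2}$. The integrand is at most $\max(\tau,\eta)^{-2K}$.

*Small $\tau$.* Let $t\le t_0$, where $t_0$ is a small absolute constant. If $\tau\le t$, then $\|\xi'-\zeta\xi\|\le t\|\xi'\|$ for some $\zeta\in\mathbb C$ of modulus near one. Round $\zeta$ to a square grid of mesh $t/N$. This gives a grid point with $\frac12\le|\zeta|\le2$ and
$$\|x'-\omega\|\le R,\qquad\omega=m+\zeta\xi,\quad R=(1+2s)(1+1/N)\,t\sqrt N.\tag{3}$$

For $X$ uniform on $\mathbb T$, Laplace's method gives $\sup_{v\in\mathbb C}\mathbb Ee^{-\alpha|X-v|^2}\sim(4\pi\alpha)^{-1/2}$ as $\alpha\to\infty$. Apply Chernoff's bound with $\alpha=N/(2R^2)$. For fixed $x$ and $\zeta$, the event (3) then has probability at most $e\,(\gamma(s,t)\,t)^N$, where $\gamma(s,t)\to\gamma$ as $s,t\to0$. Hence
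$$\mathrm{Prob}(\tau\le t)\le e\,W(t)\,(\gamma(s,t)\,t)^N,$$
where $W(t)$ is the mean number of grid points for which $\big||\omega_i|-1\big|\le R$ for all $i$.

Fix $t_0$, and restrict $s$, so that $e^{8s}\gamma(s,t)\le3/4$. After integration by parts, the contribution of $\tau\le t_0$ is at most
$$e\big(1+N\log\tfrac1\eta\big)\sup_{\min(\eta,t_0)\le t\le t_0}W(t)\,t^{N-2K}\big(e^{8s}\gamma(s,t)\big)^N.\tag{4}$$
In regime I, the trivial bound $W(t)\le CN^2/t^2$ shows that (4) tends to zero.

In regime II, we claim that
$$W(t)\le N^C/(s+t).\tag{5}$$
If $R>1/2$, the trivial bound suffices. Otherwise, relabel so that $s\le|m_i|\le2s$ for $i\le5$.

The condition for $i=1$ confines $\zeta$ to an annulus of width at most $4R$ about a circle of radius between $2/3$ and $2$. For $\rho\ge t$, at most $N^C\rho/t$ grid points of this annulus satisfy $|1-\zeta|\le\rho$.

For $i=2,\dots,5$ we have
$$|\omega_i|^2=|\zeta|^2+|1-\zeta|^2|m_i|^2+2|\zeta||1-\zeta||m_i|\cos\phi_i,$$
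where the $\phi_i$ are uniform and independent of each other and of $x_1$. Such a cosine lies in an interval of length $\ell$ with probability at most $C\sqrt\ell$. So these four conditions hold with probability at most $C(R/(s|1-\zeta|))^2$. Summing over dyadic $\rho\in[t,6]$,
$$W(t)\le N^C\sum_\rho\frac\rho t\min\Big(1,\frac{t^2}{s^2\rho^2}\Big)\le N^{C'}\min\Big(\frac1t,\frac1s\Big),$$
which proves (5).

If $N=2K+1$, then $tW(t)\le N^C$ and (4) tends to zero. If $N=2K$, choose $\delta>0$ so that $e^{8s}\gamma(s,t)\le\gamma+\epsilon/2$ whenever $s+t\le\delta$. Then (4) is at most
$$N^C\max\Big\{\delta^{-1}(3/4)^N,\ \Big(\frac{\gamma+\epsilon/2}{\gamma+\epsilon}\Big)^N\Big\}\to0.$$

*The range $\tau>t_0$, $|q|>r$.* Put $q_0=\langle x,x'\rangle/N$, so that $|q-q_0|\le8s$. The variable $q_0$ is a mean of independent uniform points of $\mathbb T$. By Cramér's theorem it has a radial rate function $I$.

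We have $I'(\rho)=\alpha$, where $\rho$ is the mean of $\cos\phi$ under the density proportional to $e^{\alpha\cos\phi}$. Under that density, integration by parts gives $\mathbb E\sin^2\phi=\rho/\alpha$. Therefore
$$1-\rho^2=\mathrm{Var}(\cos\phi)+\rho/\alpha>\rho/\alpha.$$
So $I'(\rho)>\rho/(1-\rho^2)$, and $I(\rho)+\frac12\log(1-\rho^2)$ is positive on $(0,1)$.

By compactness and Varadhan's lemma, this range contributes at most $e^{-c(r)N+CsN+o(N)}$. This tends to zero when $s$ is small. $\blacksquare$

Put $\vartheta=K\sum_iD_i^2/a^2$. For small $s_0$ we have $\vartheta\le0.6$.

**Lemma 8.** *If $s_0$ is a sufficiently small absolute constant, the following hold in either regime.*

*a) For fixed $p$, $J_p=O(N^{-p})$ and $B_pJ_p=\vartheta^p+o(1)$.*

*b) $\lim_{P\to\infty}\limsup_N\sum_{p>P}B_pz^{2p}|J_p|=0$. Hence $\mathbb EZ^2=(1-z^2\vartheta)^{-1}+o(1)$.*

*c) For fixed $p$, uniformly over sets $S$ of $p$ indices, $a^p\int\prod_{i\in S}|\hat\xi_i|^2d\mu=\prod_{i\in S}D_i+o(1)$.*

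*Proof* – We choose small constants $\delta_0,\delta_1,r,s_0$, in this order. Let $Q=\langle\xi,\xi'\rangle$ and
$$F(\zeta)=\iint e^{\zeta_1Q+\zeta_2\bar Q+\zeta_3L+\zeta_4L'}d\mu\,d\mu=\prod_iF_i(\zeta).$$
By (1) and Taylor's formula, for $\|\zeta\|_\infty\le1$,
$$F_i=1+\zeta_1\zeta_2D_i^2+(\zeta_3^2+\zeta_4^2)|m_i|^2D_i+O\big(\|\zeta\|_\infty^3e^{|g_i|^2/2}\big).\tag{6}$$
Sum over $i$ and use admissibility. For $\|\zeta\|_\infty\le\delta_0$ and $|\zeta_1|=|\zeta_2|=\rho$, every subproduct of $F$ has modulus at most
$$\exp\big(1.1N\rho^2+0.1N(|\zeta_3|^2+|\zeta_4|^2)\big).\tag{7}$$

Let $T,T'$ be independent Gamma variables of shape $p\ge1$. Since $\|\xi\|^{-2p}=a^{-p}\,\mathbb Ee^{TL/a}$,
$$J_p=a^{-2p}\,\mathbb E\,\partial_1^p\partial_2^pF(0,0,T/a,T'/a).\tag{8}$$

Let $p\le\delta_1N$. On the event $T,T'\le\delta_0a$, apply Cauchy's estimate to (7) with $\rho^2=p/(1.1N)$. This bounds the derivative in (8) by
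$$e\sqrt p\;p!\,(1.1N)^p\,e^{(T+T')/100}.\tag{9}$$
We have $B_p\,p!\le(0.51N)^p$, $a\ge0.99N$ and $\mathbb Ee^{T/100}=0.99^{-p}$. So this event contributes at most $C(2/3)^p$ to $B_p|J_p|$.

On the complementary event use $|Q|\le2a$, $|L|\le a/4$ and $|\mu|\le e^{4sN}\lambda$. Its contribution is at most
$$2\cdot16^pB_p\,e^{8sN-\delta_0a/4}\le e^{-cN},$$
because $B_p\le(eN/p)^p$ and $\delta_1,s_0$ are small compared with $\delta_0$.

For $p>\delta_1N$, choose $r$ so that $\sum_{p>\delta_1N}2^{K+p}r^{2p}\le e^{-N}$. The region $|q|\le r$ then contributes at most $e^{8sN-N}$ to the sum over these $p$. The region $|q|>r$ contributes $o(1)$ by Lemma 7. This proves the tail bound in b).

For a), let $T,T'$ be bounded. By (6), $F=\exp(\zeta_1\zeta_2\sum_iD_i^2)+o(1)$ uniformly for $|\zeta_1|,|\zeta_2|\le N^{-1/2}$. So the derivative in (8) equals $p!(\sum_iD_i^2)^p+o(N^p)$. The bound (9) justifies dominated convergence, and a) follows.

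For c), put $L_i=2\,\mathrm{Re}(\bar m_i\xi_i)$. The left side equals
$$\mathbb E\Big[\prod_{i\in S}\int|\xi_i|^2e^{TL_i/a}d\mu_i\ \prod_{i\notin S}F_i(0,0,T/a,0)\Big].$$
For $T\le N^{1/4}$, the bracket is $\prod_{i\in S}D_i+O(N^{-1/2+o(1)})$. For $N^{1/4}<T\le\delta_0a$, it is at most $N^{o(1)}e^{T/50}$ in modulus, by (7). For larger $T$, it is at most $N^{o(1)}e^{4sN+T/4}$. The Gamma tail makes the last two ranges negligible. $\blacksquare$

## Appendix B: Proof of Lemma 6

We work in regime II. By passing to subsequences we may assume that $\vartheta$ converges, and we use the same letter for its limit.

*Step 1: $Z$ is close to a sum over cycles.* Take a set $S$ of $p$ antennas, a permutation $\pi$ of $S$, and an injection $k:S\to\{1,\dots,K\}$. Put
$$\chi_{S,\pi,k}=\prod_{i\in S}\Big(H_{k(i),i}\overline{H_{k(i),\pi(i)}}-\mathbf 1_{\pi(i)=i}\Big),\qquad w_S=\prod_{i\in S}\frac{D_i}a.$$
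These $\chi$ are orthonormal. Define $Y_0=1$ and $Y_p=(-1)^p\sum_{|S|=p,\pi,k}w_S\chi_{S,\pi,k}$. The $Y_p$ are real and orthogonal, and $\mathbb EY_p^2\to\vartheta^p$.

Under the law with density $\Phi(x)$, the rows of $H$ are independent and
$$\mathbb E\,H_{k,i}\overline{H_{k,i'}}=\mathbf 1_{i=i'}-z\,\overline{\hat\xi_i}\,\hat\xi_{i'}.$$
Hence $\mathbb E[\Phi(x)\chi_{S,\pi,k}]=(-z)^p\prod_{i\in S}|\hat\xi_i|^2$. Lemma 8c) gives $\mathbb E[ZY_p]\to\vartheta^p$. With Lemma 8b), we obtain
$$\mathbb E\Big(Z-\sum_{p\le P}Y_p\Big)^2\to\sum_{p>P}\vartheta^p.\tag{10}$$

*Step 2: the limit is positive.* Each $\chi$ is a product over vertex-disjoint oriented cycles in the complete bipartite graph of users and antennas. A fixed point of $\pi$ counts as a cycle consisting of one edge. The length of a cycle is its number of antennas. Let $C_l$ be the part of $Y_l$ in which $\pi$ is a single cycle.

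Expand a mixed moment of the $Y_p$ and $C_l$ as a sum over lists of cycles, of total length $n$ say. A list has zero mean unless every edge, and hence every vertex, belongs to at least two of its cycles. It then has at most $n$ vertices. Its weight is $O((\log N/N)^n)$, so lists with fewer than $n$ vertices contribute $o(1)$ in total.

If there are exactly $n$ vertices, each lies on exactly two cycles. Two cycles that share an edge must then share the adjacent edges too. So a list with nonzero mean splits into disjoint pairs, each consisting of a cycle and its reversal. Summing over a pair of length $l$ gives $\vartheta^l/l+o(1)$. Two cycles from the same factor $Y_p$ cannot be paired, because they are disjoint.

This is Wick's rule. Thus the $C_l$ converge jointly in law to independent $X_l\sim\mathcal N(0,\vartheta^l/l)$. Moreover $Y_p-W_p(C_1,\dots,C_p)\to0$ in $L^2$, where the Wick polynomials $W_p$ are defined by
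$$\sum_pt^pW_p(X)=\exp\sum_l\Big(t^lX_l-\frac{t^{2l}\vartheta^l}{2l}\Big).$$
At $t=1$ this series converges in $L^2$ to a lognormal variable. By (10), $Z$ converges in law to that variable. In particular, $Z\ge1/N$ w.h.p.

When $Z\ge1/N$, some $x$ has $\Phi(x)\ge e^{-4sN}/N$. For this $x$, $\|H\hat\xi\|\le e^{-N^7/3}$. The matrix $H-H\hat\xi\hat\xi^\dagger$ belongs to
$$\mathcal F\triangleq\{H':H'(x-m)=0\text{ for some }x\in\mathbb T^N\}.$$
So w.h.p. $H$ lies within Frobenius distance $e^{-N^7/3}$ of $\mathcal F$.

*Step 3: from near $\mathcal F$ to inside $\mathcal F$.* We use quantifier elimination [17, Ch. 14] in the following form. An existential formula with $k$ quantified variables, $\ell$ free variables and one polynomial of degree four is equivalent to a quantifier-free formula in $2^{O(k\ell)}$ polynomials of degree $2^{O(k)}$.

Writing the equations as a sum of squares, this applies to $\mathcal F$ with $k=2N$ and $\ell=2KN\le N^2$. Multiplying the nonzero polynomials, we get a nonzero real polynomial $P$ of degree $d\le2^{O(N^3)}$. Membership in $\mathcal F$ is constant on each connected component of $\{P\ne0\}$.

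Let $f\ne0$ be a polynomial of degree at most $d$, and fix all real coordinates but the $i$-th. The inequality $|\partial_if|>|f|/t$ forces that coordinate to lie within $dt$ of a root. It therefore has probability at most $2d^2t$.

Take $t=e^{-N^6}$. Apply this bound to every coordinate and to each of the at most $2^{O(N^5)}$ nonzero partial derivatives of $P$, including $P$ itself. W.h.p. we get $P(H)\ne0$ and $|\partial^\alpha P(H)|\le t^{-|\alpha|}|P(H)|$ for all multi-indices $\alpha$. Taylor's formula then gives
$$|P(H+\Delta)-P(H)|\le|P(H)|\big(e^{N\|\Delta\|_F/t}-1\big).$$
So $P$ has no zero within distance $e^{-N^7/3}$ of $H$. Together with Step 2, this shows that $H\in\mathcal F$ w.h.p. $\blacksquare$

## Appendix C: Proof of Lemma 5

We work in regime I with $m=s_0g$ and $\|g\|_\infty\le1$. For $s_0\le1/4$, each $\mu_i$ is a probability measure with density at most $2$. Parameters are chosen in the order $\kappa,d,n,z$, and then $N\to\infty$. All estimates are uniform in $m$ and $K$, since Appendix A allows arbitrary sequences of them.

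Call $x,x'$ *transversal* if $|\mathrm{Im}(\bar x_ix_i')|\le t_1$ for at most $c_0^2N/32$ indices. A binomial bound gives an absolute $t_1>0$ for which non-transversal pairs have $\mu\otimes\mu$-measure at most $e^{-N}$.

Call $(x^1,\dots,x^n)$ *spread* if all its pairs are transversal and have $|q|\le1/(2n^2)$. Let
$$U=\int_{\text{spread}}\prod_{l=1}^n\Phi(x^l)\,d\mu^{\otimes n}.$$
Let $U_{\rm bad}$ be the part of this integral in which no $x^l$ is $\kappa$-regular. We show that $U$ is large and $U_{\rm bad}$ is small.

*Step 1: irregular points have separated witnesses.* Assume $\mathcal E$. For a unit vector $v$, at least $c_0^2N/16$ entries of $H^\dagger v$ have modulus at least $c_0/2$. For every $w\in\mathbb C$,
$$|w|\,|\mathrm{Im}(\bar x_ix_i')|\le|\mathrm{Im}(\bar x_iw)|+|\mathrm{Im}(\bar x_i'w)|.$$
Hence transversal points satisfy
$$\psi_x(v)+\psi_{x'}(v)\ge4c_1N,\qquad c_1\triangleq c_0^3t_1/256.\tag{11}$$

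Let $\kappa\le c_1/3$, and fix a $\kappa$-net of the unit sphere with at most $(3/\kappa)^{2K}$ points. Each $\psi_x$ is $2N$-Lipschitz. So if $x^l$ is not $\kappa$-regular, some net point $v^l$ has $\psi_{x^l}(v^l)\le3\kappa N$. For a spread tuple of irregular points, (11) shows that the $v^l$ are pairwise at distance at least $c_1$.

Take $n>(5/c_1)^{2d}$. Then we can select $d$ of the $v^l$, each at distance at least $c_1/4$ from the complex span of those selected before it. Otherwise, all the $v^l$ would lie within $c_1/4$ of a subspace of dimension less than $d$. Their projections would be $n$ points of its unit ball that are $c_1/2$-separated, contradicting the volume bound.

*Step 2: $U_{\rm bad}$ is small.* Fix a spread tuple. By (2), $\mathbb E\prod_l\Phi(x^l)\le2^K\le e^N$. Tilt the law of $H$ by this product. The rows remain i.i.d. centered complex Gaussian vectors.

Under the tilted law, $H^\dagger v$ has density at most $(1+\beta n)^n$ times the standard one, for every unit $v$. Orthogonal vectors $v$ give independent vectors $H^\dagger v$.

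Fix $d$ indices and $d$ net points with the distance property of Step 1, and expose the vectors $H^\dagger v^l$ in order. Each contains a fresh Gaussian component with coefficient at least $c_1/4$. An $\ell_1$-ball of radius $\rho N$ in $\mathbb R^N$ has volume at most $(2e\rho)^N$. So each event $\psi_{x^l}(v^l)\le3\kappa N$ has conditional probability at most
$$(1+\beta n)^n(66\kappa/c_1)^N.$$

Choose $\kappa=\kappa(\epsilon)$ so that $(66\kappa/c_1)(3/\kappa)^{1-\epsilon}\le e^{-1}$. Since $2K\le(1-\epsilon)N$, a union bound over indices and net points gives
$$\mathbb E[U_{\rm bad}\mathbf 1_{\mathcal E}]\le C(n,z)\,e^{(1-d)N}.$$
Take $d=\lceil\Lambda\rceil+4$. By Markov's inequality,
$$\mathrm{Prob}(\mathcal E,\ U_{\rm bad}\ge e^{-2N})\le\tfrac12e^{-\Lambda N}.\tag{12}$$

*Step 3: $U$ is large.* By Lemma 8 and the Paley–Zygmund inequality, $Z\ge1/2$ with probability bounded below. Moreover,
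$$\mathbb E\iint|q|^2\,\Phi\Phi'\,d\mu\,d\mu=\sum_pB_pz^{2p}J_{p+1}\to0.$$
Indeed, each term tends to zero by Lemma 8a), and the tails are controlled by Lemma 8b) because $0\le J_{p+1}\le J_p$. The mean $\Phi\Phi'$-mass of non-transversal pairs also tends to zero. Those with $|q|>1/2$ are covered by the last display, and the others contribute at most $(4/3)^Ke^{-N}$.

Consequently there are $\delta_N\to0$ and a set $\mathcal A$ of matrices, of probability at least some $p_0>0$, with the following properties. Each $H_0\in\mathcal A$ has $\|H_0\|\le2\sqrt N$ and $Z(H_0)\ge1/2$. For the probability measure $\nu=\Phi_{H_0}\mu/Z(H_0)$, both the $\nu\otimes\nu$-mean of $|q|^2$ and the $\nu\otimes\nu$-probability of non-transversality are at most $\delta_N$.

Gaussian concentration [18] gives $\mathrm{Prob}(\mathrm{dist}_F(H,\mathcal A)\ge t)\le p_0^{-1}e^{-t^2/2}$. So, except with probability $\frac12e^{-\Lambda N}$, we can write $H=H_0+\Delta$ with $H_0\in\mathcal A$ and $\|\Delta\|_F^2\le2(\Lambda+1)N$.

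The matrix $\Sigma=\int\hat\xi\hat\xi^\dagger d\nu$ satisfies $\|\Sigma\|_F^2=\iint|q|^2d\nu\,d\nu\le\delta_N$. Therefore
$$\int\|\Delta\hat\xi\|^2d\nu\le\|\Delta\|_F^2\,\|\Sigma\|=o(N).$$
With $\nu^{\otimes n}$-probability $1-o(1)$, a tuple is thus spread and has $\|\Delta\hat\xi^l\|^2=o(N)$ for all $l$. On such tuples, $\Phi_H(x^l)\ge e^{-o(N)}\Phi_{H_0}(x^l)$. Hence
$$U\ge2^{-n}e^{-o(N)}\ge e^{-N}.\tag{13}$$

*Step 4: conclusion.* By (12) and (13), on $\mathcal E$ and outside an event of probability $e^{-\Lambda N}$, some tuple contains a $\kappa$-regular point $x$ and has $\prod_l\Phi(x^l)\ge e^{-2N}$. For this point,
$$\beta\|H\hat\xi\|^2\le nK\log\frac1{1-z}+2N.$$
Since $\|\xi\|\le2\sqrt N$,
$$\|H(x-m)\|\le2N\Big(\frac{1-z}z\Big(n\log\frac1{1-z}+2\Big)\Big)^{1/2}.$$
None of $\kappa,d,n$ depends on $z$. We may therefore fix $z$ so close to $1$ that the right side is at most $\delta N$. $\blacksquare$

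## References

[1] S. K. Mohammed and E. G. Larsson, "Single-user beamforming in large-scale MISO systems with per-antenna constant-envelope constraints: The doughnut channel," arXiv:1111.3752.

[2] J. Pan and W.-K. Ma, "Constant envelope precoding for single-user large-scale MISO channels: Efficient precoding and optimal designs," *IEEE J. Sel. Topics Signal Process.*, vol. 8, 2014.

[3] S. K. Mohammed and E. G. Larsson, "Per-antenna constant envelope precoding for large multi-user MIMO systems," arXiv:1201.1634.

[4] S. Zhang, R. Zhang, and T. J. Lim, "Constant envelope precoding for MIMO systems," arXiv:1605.06290.

[5] M. A. Sedaghat, A. Bereyhi, and R. R. Müller, "Least square error precoders for massive MIMO with signal constraints: Fundamental limits," arXiv:1612.07902.

[6] H. V. Cheng and W. Yu, "Degree-of-freedom of modulating information in the phases of reconfigurable intelligent surface," arXiv:2112.13787.

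[7] T. Jiang and W. Yu, "Interference nulling using reconfigurable intelligent surface," arXiv:2112.13261.

[8] J. Wang, J. Sun, Z. Xiao, L. Liao, and Y. Liu, "Achieving interference-free degrees of freedom in cellular networks via RIS," arXiv:2410.06647.

[9] J. Wang, J. Sun, L. Liao, X. Liao, and Y. Liu, "Over-the-air interference nulling using passive RIS for two-way K-user interference channel," arXiv:2607.22259.

[10] A. Montanari and E. Subag, "Solving systems of random equations via first and second-order optimization algorithms," arXiv:2306.13326.

[11] D. J. Thouless, P. W. Anderson, and R. G. Palmer, "Solution of 'Solvable model of a spin glass'," *Phil. Mag.*, vol. 35, 1977.

[12] M. Aizenman, J. L. Lebowitz, and D. Ruelle, "Some rigorous results on the Sherrington–Kirkpatrick spin glass model," *Comm. Math. Phys.*, vol. 112, 1987.

[13] R. W. Robinson and N. C. Wormald, "Almost all regular graphs are Hamiltonian," *Random Struct. Algorithms*, vol. 5, 1994.

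[14] A. M. Frieze, "On the independence number of random graphs," *Discrete Math.*, vol. 81, 1990.

[15] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*. Wiley, 2009.

[16] B. S. Kashin, "Diameters of some finite-dimensional sets and classes of smooth functions," *Izv. Akad. Nauk SSSR Ser. Mat.*, vol. 41, 1977.

[17] S. Basu, R. Pollack, and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.

[18] M. Ledoux, *The Concentration of Measure Phenomenon*. AMS, 2001.
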